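# EXACT MINIMAX CONSTANTS FOR POINTWISE CURVE ESTIMATION WITH A DEGENERATE DESIGN

Claude

*Autonomous unpublished manuscript*

*We estimate a regression function at a point where the design density may vanish or explode. Gaïffas (2005a) found the order $r_n$ of the minimax risk when the local smoothness is $s$ and the design density is $\beta$-regularly varying. For the same class of functions, we prove that the minimax risk over all estimators is equivalent to $C r_n$, for every $s>0$, every $\beta\ge -1$ and every loss exponent $p>0$. We give $C$ in closed form when $s\le2$ and $p\ge2$, and when $\beta=-1$. In the other cases we give a variational formula. The main closed form comes from an exact finite-sample solution of the minimax problem, attained by an explicit nonlinear estimator. It extends to designs without any regularity.*

Key words: degenerate design, exact constant, minimax, nonlinear estimation, nonparametric regression.

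Mathematics Subject Classification: 62G05, 62G08, 62C20.

## 1. Introduction

**1.1. The model.** The data are $n$ independent pairs $(X_i,Y_i)$ with
$$Y_i=f(X_i)+\xi_i. \tag{1.1}$$
The $X_i$ are real with common law $\mu$, and the $\xi_i$ are $N(0,\sigma^2)$ and independent of the design. The target is $f(x_0)$. After a translation we take $x_0=0$.

**1.2. Motivations.** For a design density that is positive and finite at $0$, the minimax rate under smoothness $s$ is $n^{-s/(1+2s)}$ (Stone (1980)). Hall *et al.* (1997) treated vanishing densities when $s=2$. Gaïffas (2005a) obtained the rate $n^{-s/(1+2s+\beta)}$, up to a slowly varying factor, for $\beta$-regularly varying densities. His Theorem 1 covers all $s$ when $\beta>-1$, and $s\le1$ when $\beta=-1$. His Theorem 2 covers $\Gamma$-varying densities when $s\le 1$. Adaptive rates are given in Gaïffas (2005b). These results determine the risk only up to constants.

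The constant is a difficult question even for a regular design. The minimax risk among *linear* estimators can be computed, see Sacks and Ylvisaker (1978), Ibragimov and Khas'minskii (1984), Fan (1993) and Zhao (1997). However, nonlinear estimators do strictly better (Sacks and Strawderman (1982)). The hardest one-dimensional subproblem of Donoho and Liu (1991) and Donoho (1994) gives the minimax mean squared error within a factor $1.25$. Recently, Young (2026) obtained bounds for $s\le2$ that become exact as the dimension tends to infinity.

We show that the problem can be solved exactly for the class in Gaïffas' theorems, where smoothness is imposed on the interval on which bias and variance balance. For instance, with Lipschitz smoothness and a regular design, the minimax mean squared error is equivalent to
$$\Big(1+e^{-1/6}\,\mathbb E\frac1{\cosh(Z/\sqrt3)}\Big)r_n^2 .$$
Here and below, $Z$ is standard Gaussian.

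**1.3. Organization of the paper.** The asymptotic results are stated in Section 2. Section 3 defines the estimator, and Section 4 gives the finite-sample results. Section 5 describes their scope and what remains open. Section 6 contains the proofs, and the Appendix lists the facts on regular variation that we use.

## 2. Main Results

For $p>0$ and a class $\Sigma$ of Borel functions, let
$$\mathcal R_n(\Sigma,\mu)=\Big(\inf_{T_n}\sup_{f\in\Sigma}\mathbb E|T_n-f(0)|^p\Big)^{1/p}, \tag{2.1}$$
where $T_n$ ranges over all estimators.

**2.1. The functions class.** A continuous positive function $\nu$ belongs to $\mathrm{RV}(\beta)$ if $\nu(yh)/\nu(h)\to y^\beta$ as $h\to0^+$, for all $y>0$. Let $\mathcal P_k$ be the space of polynomials of degree at most $k$, and put
$$E_k(f,h)=\inf_{P\in\mathcal P_k}\sup_{|x|\le h}|f(x)-P(x)|.$$

**Definition 1** (Gaïffas (2005a)). For a positive function $\omega$, let
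$$\mathcal F^k_\delta(\omega)=\{f: E_k(f,h)\le\omega(h)\text{ for }0<h\le\delta\},\qquad \Sigma^k_{\delta,\alpha}(\omega)=\{f\in\mathcal F^k_\delta(\omega):\|f\|_\infty\le\alpha\}.$$
When $\omega\in\mathrm{RV}(s)$, $k$ is the largest integer strictly smaller than $s$.

**Assumption M.** Near $0$, $\mu$ has the density $\nu(|x|)$, where $\nu$ is continuous and positive on $(0,\infty)$.

Given sequences $h_n$ and $\alpha_n$, we write
$$m_n=n\mu[-h_n,h_n],\qquad r_n=\sigma/\sqrt{m_n},\qquad \mathcal R_n=\mathcal R_n\big(\Sigma^k_{h_n,\alpha_n}(\omega),\mu\big).$$
In Theorems 1 and 2, as in Gaïffas (2005a), $h_n$ is the smallest solution of
$$\omega(h)=\sigma/\sqrt{n\mu[-h,h]}. \tag{2.2}$$
Then $h_n\to0$, $r_n=\omega(h_n)$ and $m_n\to\infty$. We always assume
$$\alpha_n/r_n\to\infty,\qquad \log(\alpha_n/r_n)=o(m_n). \tag{2.3}$$
This is weaker than the conditions of that paper, whose lower bound uses $\alpha_n\to\infty$.

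**2.2. The constants.** Let $L(t)=\mathbb E|t+Z|^p$. For $a,v\ge0$ define the continuous function
$$\Phi_p(a,v)=e^{-v/2}\,\mathbb E\min_{t\in\mathbb R}\tfrac12\big\{e^{\sqrt vZ}L(a-t)+e^{-\sqrt vZ}L(a+t)\big\}. \tag{2.4}$$
In particular,
$$\Phi_2(a,v)=1+a^2\psi(v),\qquad \psi(v)=e^{-v/2}\,\mathbb E\frac1{\cosh(\sqrt vZ)} .$$

We also need a more general expression. Let $\pi$ be a probability measure whose $L^2$ seminorm is a norm on $\mathcal P_k$. Define $K\in\mathcal P_k$ by $\langle K,P\rangle=P(0)$ for all $P\in\mathcal P_k$, and put $L_\pi(t)=\mathbb E\big|t+\|K\|Z\big|^p$. Let $W$ be the isonormal Gaussian process on $L^2(\pi)$. For a finitely supported prior $\Pi=\sum_jw_j\delta_{g_j}$ on bounded functions orthogonal to $\mathcal P_k$, put
$$\mathcal B_{\pi,k}(\Pi)=\mathbb E\min_{t\in\mathbb R}\sum_jw_jL_\pi\big(g_j(0)-t\big)\,e^{W(g_j)-\|g_j\|^2/2}. \tag{2.5}$$
This equals $\Phi_p(a,v)$ when $k=0$ and $\Pi$ is uniform on $\{\pm g\}$, with $|g(0)|=a$ and $\|g\|^2=v$.

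For $\beta>-1$, let $\pi_\beta(du)=\frac{1+\beta}2|u|^\beta du$ on $[-1,1]$. Let $\mathcal G$ be the class $\mathcal F^k_1(h\mapsto h^s)$ on $[-1,1]$. Let $\mathcal G^0$ be the set of its elements that are orthogonal to $\mathcal P_k$ in $L^2(\pi_\beta)$. We define
$$C(s,\beta,p)^p=\sup\{\mathcal B_{\pi_\beta,k}(\Pi):\Pi\text{ finitely supported on }\mathcal G^0\},\qquad C(s,-1,p)^p=\mathbb E|Z|^p. \tag{2.6}$$
These constants are positive. They are finite because $\mathcal G^0$ is uniformly bounded.

**2.3. Regularly varying design density.**

**Theorem 1.** *Suppose that*

- *$s>0$, $\beta\ge-1$ and $p>0$,*
- *$\omega\in\mathrm{RV}(s)$, and (2.2) and (2.3) hold,*
- *Assumption M holds with $\nu\in\mathrm{RV}(\beta)$.*

*Then*
$$\lim_{n\to\infty}\mathcal R_n/r_n=C(s,\beta,p). \tag{2.7}$$
*If moreover $s\le2$ and $p\ge2$, then*
$$C(s,\beta,p)^p=\Phi_p\Big(\frac{2(1+\beta)}{1+s+\beta},\ \frac{4s^2(1+\beta)}{(1+s+\beta)^2(1+2s+\beta)}\Big). \tag{2.8}$$

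The sequence $r_n$ is $n^{-s/(1+2s+\beta)}$ times a slowly varying factor (Gaïffas (2005a), Lemma 4). For $\beta=-1$ and $s>1$, even the rate was left open in Section 5.5 of that paper.

**Example.** For $s=1$, $\beta=0$ and $p=2$, we get $C^2=1+\psi(1/3)\approx1.742$.

**Example.** Let $\mu[-h,h]=(\log(1/h))^{-\gamma}$ near $0$, with $\gamma>0$, and let $\omega(h)=rh^s$. Then $\beta=-1$. For $p=2$ and every $s>0$,
$$\mathcal R_n\sim\frac{\sigma}{\sqrt n}\Big(\frac{\log n}{2s}\Big)^{\gamma/2}.$$

**2.4. $\Gamma$-varying design density.** A nondecreasing $\nu$ is $\Gamma$-varying if there is a continuous $\rho>0$ such that $\nu(h+y\rho(h))/\nu(h)\to e^y$ as $h\to0^+$, for all real $y$.

**Theorem 2.** *Let $\omega\in\mathrm{RV}(s)$ and $p\ge1$. Assume (2.2), (2.3) and Assumption M with $\nu$ $\Gamma$-varying. Then*
$$\lim_{n\to\infty}\frac{\mathcal R_n}{r_n}=\begin{cases}(\mathbb E|2+Z|^p)^{1/p}&\text{if }0<s\le2,\\ +\infty&\text{if }s>2.\end{cases}$$

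Thus $s\le 2$ is the exact range in which $r_n$ is the minimax rate.

**Example.** If $\nu(h)=\exp(-h^{-\gamma})$, $\omega(h)=rh^s$ with $s\le2$, and $p=2$, then $\mathcal R_n\sim\sqrt5\,r(\log n)^{-s/\gamma}$.

**2.5. Arbitrary design.** The closed form does not depend on regular variation. Put
$$\omega_\delta(x)=\inf\{\omega(t):|x|\le t\le\delta\}\quad(0<|x|\le\delta),\qquad\omega_\delta(0)=0.$$

**Theorem 3.** *Let $p\ge2$, let $\mu$ be any probability measure and let $\omega$ be any positive function. Suppose that*

- *$m_n\to\infty$, $\omega(h_n)\le r_n$, and (2.3) holds,*
- *either $k=0$, or $k=1$ and $\mu$ is symmetric on $[-h_n,h_n]$.*

*Let $a_n$ and $v_n$ be the mean and variance of $2\omega_{h_n}(X_1)/r_n$ given $|X_1|\le h_n$. Then*
$$\mathcal R_n\sim\Phi_p(a_n,v_n)^{1/p}\,r_n .$$

## 3. A Nonlinear Estimator

**3.1. Introduction.** Fix $\delta>0$. Relabel the design points in $[-\delta,\delta]$ as $X_1,\dots,X_N$, and suppose $N\ge1$. Every $f\in\mathcal F^0_\delta(\omega)$ satisfies
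$$|f(x)-f(0)|\le2\omega_\delta(x),\qquad |x|\le\delta. \tag{3.1}$$
The extreme functions $c\pm2\omega_\delta$, $c\in\mathbb R$, belong to the class. They give the local mean its largest bias, of either sign. We use the data to guess this sign, and we correct the mean accordingly.

**3.2. Correction of the bias.** Put
$$g_i=\frac{2\sqrt N}\sigma\,\omega_\delta(X_i),\qquad a=\frac1N\sum_{i\le N}g_i,\qquad v=\frac1N\sum_{i\le N}(g_i-a)^2 .$$
For $p\ge2$ and $a>0$, define the odd increasing bijection $D:\mathbb R\to(-1,1)$ by
$$e^{S}L'\big(a(1-D(S))\big)=e^{-S}L'\big(a(1+D(S))\big). \tag{3.2}$$
The minimum in (2.4) is attained at $t=aD(\sqrt vZ)$. For $p=2$ we have $D=\tanh$.

**Definition 2.** The estimator is
$$\widehat f=\frac1N\sum_{i\le N}Y_i-\frac{\sigma a}{\sqrt N}\,D\Big(\frac1{\sigma\sqrt N}\sum_{i\le N}(g_i-a)Y_i\Big),$$
with no correction if $a=0$.

## 4. Exact Risk of $\widehat f$

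**4.1. Conditional on the design.** In this section the design is fixed.

**Proposition 1.** *If $p\ge2$ and $N\omega(\delta)^2\le\sigma^2$, then for every design*
$$\inf_T\sup_{f\in\mathcal F^0_\delta(\omega)}\mathbb E|T-f(0)|^p=\Big(\frac{\sigma}{\sqrt N}\Big)^{p}\Phi_p(a,v), \tag{4.1}$$
*and $\widehat f$ attains the infimum.*

**Remark.** The proof applies to any class that contains the functions $c\pm2\omega_\delta$ on $[-\delta,\delta]$, satisfies (3.1), and is unrestricted outside this interval. An example, with $\omega(h)=rh^s$ and $s\le1$, is the Hölder class $|f(x)-f(x')|\le2r|x-x'|^s$ on $[-\delta,\delta]$.

**4.2. Sharpness of the conditions.** Neither condition of Proposition 1 can be relaxed.

**Proposition 2.** *Let $\omega$ be continuous and increasing, with $\omega(0^+)=0$. Suppose that $0<p<2$ and $b=1$, or that $p=2$ and $b>1$. For all large $N$ there are $\delta$ and a design with $N\omega(\delta)^2=b^2\sigma^2$ for which the left side of (4.1) is strictly larger than the right side.*

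So, for squared loss, the bias–variance balance is exactly the threshold up to which (4.1) holds for all designs.

## 5. Discussion

**5.1. About linear estimators.** Let $p=2$ in Proposition 1. On the functions $c\pm2\omega_\delta$, the best linear estimator has weights $N^{-1}\{1-a(g_i-a)/(1+v)\}$. Its risk is $\sigma^2N^{-1}\{1+a^2/(1+v)\}$, which exceeds (4.1) whenever $v>0$. In the first example the linear constant is $7/4$, so the gain from nonlinearity is small there.

**5.2. On the method.** Two-point priors and the function $\tanh$ come from the bounded normal mean problem, see Casella and Strawderman (1981), and Bischoff and Fieger (1992) for other $p$. Here the level $c$ is an unbounded unknown, and the parameter set has arbitrary dimension. The main work is to show that the maximal risk is still reached at the extreme functions (Lemma 3). The rescaling to a Gaussian limit behind (2.7) is a classical idea, see Donoho and Low (1992).

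**5.3. What remains open.** When $\beta>-1$ and either $s>2$ or $p<2$, we have only the variational formula (2.6). Also, our constants are those of the class in Gaïffas' theorems. If smoothness is assumed on a fixed neighbourhood of $0$, the class is smaller and our constants are only upper bounds. We do not determine the exact constant for that class.

## 6. Proofs

**6.1. Proof of the main results.** We rescale by $u_i=X_i/h_n$ and $y_i=Y_i/r_n$. The function $f(h_n\cdot)/r_n$ on $[-1,1]$ belongs to $\mathcal G_n=\mathcal F^k_1(\omega(h_n\cdot)/r_n)$. Let $\mu_n$ be the law of $u_1$ given $|u_1|\le1$. Let
$$\pi_n=m_n^{-1}\sum_{|u_i|\le1}\delta_{u_i},$$
and write $\langle\cdot,\cdot\rangle_n$ for the scalar product of $L^2(\pi_n)$. Given the design, and with $f$ rescaled,
$$\langle\phi,y\rangle_n=\langle\phi,f\rangle_n+W_n(\phi), \tag{6.1}$$
where $W_n$ is isonormal on $L^2(\pi_n)$. For $|\phi|\le1$,
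$$\mathbb E\int\phi\,d\pi_n=\int\phi\,d\mu_n,\qquad\operatorname{Var}\int\phi\,d\pi_n\le1/m_n. \tag{6.2}$$

Call an event of the design *negligible* if its probability is $O(e^{-cm_n})$ for some $c>0$. By Bernstein's inequality, a deviation of fixed size of $\int\phi\,d\pi_n$ from its mean is negligible. On negligible events we set the estimator to $0$. By (2.3), they contribute $o(1)$ to the normalized risk.

*Proof of Theorem 3.* For the lower bound, pass to a subsequence along which $(a_n,v_n)\to(a,v)$. Let $g_n(u)=2\omega_{h_n}(h_nu)/r_n-a$. The functions $\pm g_n$ belong to $\mathcal G_n$, are bounded by $2$, and $g_n(0)=-a$. By (6.2), the Gram matrix of $(1,g_n)$ in $L^2(\pi_n)$ tends in probability to $\operatorname{diag}(1,v)$. Proposition 3 below, with $l=0$, gives
$$\liminf(\mathcal R_n/r_n)^p\ge\Phi_p(a,v).$$
This part holds for all $p>0$.

For the upper bound, keep only the first $\lfloor m_n\rfloor$ observations that fall in $[-h_n,h_n]$, or all of them if there are fewer. Let $N$ be the number kept. Then $N\omega(h_n)^2\le\sigma^2$, $N/m_n\to1$ in probability, and $\{N<m_n/2\}$ is negligible. The quantities $a,v$ of Section 3 differ from $a_n,v_n$ by $o_P(1)$. Since $\Phi_p$ is uniformly continuous on $[0,2]\times[0,1]$, Proposition 1 gives the result for $k=0$.

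Let $k=1$. In the original scale, write $f=f_e+bx+\rho$. Here $f_e$ is the even part of $f$, and $b$ is the slope of a best affine approximation on $[-h_n,h_n]$. Then $f_e\in\mathcal F^0_{h_n}(\omega)$, $f_e(0)=f(0)$, and $\rho$ is odd with $|\rho|\le r_n$.

Let $\langle\cdot,\cdot\rangle$ denote averages over the points kept. Given their absolute values, their signs are independent and symmetric. By Hoeffding's inequality, the event $|\langle1,x\rangle|>\|x\|/2$ is negligible. Outside it, the least squares slope $\widehat b$ satisfies
$$\|x\|\,|\widehat b-b|\le\tfrac2{\sqrt3}\big(3r_n+\sigma N^{-1/2}|Z|\big),$$
where $Z$ is standard Gaussian given the design. If $\|x\|=0$, we take $\widehat b=0$.

Apply $\widehat f$ to the data
$$Y_i-\widehat bX_i=f_e(X_i)+\xi_i+\zeta(X_i),\qquad \zeta=\rho+(b-\widehat b)x.$$
Since $aD'\le2$ by (6.4) below, the term $\zeta$ changes $\widehat f$ by at most $|\langle1,\zeta\rangle|+2|\langle g-a,\zeta\rangle|$. For $w=1$ and $w=g-a$, Khintchine's inequality shows that $\langle w,\rho\rangle/r_n$ and $\langle w,x\rangle/\|x\|$ are $O(m_n^{-1/2})$ in $L^{2p}$. So the change is $o(r_n)$ in $L^p$, uniformly in $f$. The case $k=0$, applied to $f_e$, concludes the proof. ∎

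*Proof of Theorem 1.* Formula (2.8) follows from (2.7) and Theorem 3. Indeed, by (A.1)–(A.3), $a_n$ and $v_n$ tend to the mean and variance of $2|u|^s$ under $\pi_\beta$, or under $\delta_0$ if $\beta=-1$. We now prove (2.7).

*Lower bound.* For $\beta=-1$, apply Proposition 3 with $l=0$ and $\Pi=\delta_0$. For $\beta>-1$, take a finitely supported $\Pi$ on $\mathcal G^0$. By Lemma 4, each atom is a uniform limit of elements of $\mathcal G_n$. Adding constants, we can keep the values at $0$ fixed. The Gram matrices converge by (6.2) and (A.2), so Proposition 3 applies with $l=k$.

*Upper bound for $\beta>-1$.* Write $\pi=\pi_\beta$ and $C=C(s,\beta,p)$. Fix $\varepsilon>0$, and let $\phi_1,\dots,\phi_d$ be an orthonormal basis of the space $H$ of Lemma 5.

Consider the problem of estimating $g(0)$, for $g\in\mathcal G^0$, from $S\sim N((\langle\phi_i,g\rangle)_i,I_d)$ with loss $L_\pi$. The parameter $(g(0),(\langle\phi_i,g\rangle)_i)$ ranges over a bounded subset of $\mathbb R^{d+1}$. Since $L_\pi(t)$ increases with $|t|$, actions may be restricted to a compact interval independent of $\varepsilon$. In this setting the minimax theorem (Wald (1950)) gives a randomized rule $\tau$ whose maximal risk is the supremum of the Bayes risks of finitely supported priors.

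Such a Bayes risk is given by (2.5), with $g_j$ replaced in the exponent by its projection on $H$. Replace each $g_j$ by the function $g_j'$ of Lemma 5. This changes the Bayes risk by $O(\varepsilon)$, uniformly in the prior. Indeed, $L_\pi$ is locally Lipschitz, and Gaussian shifts at distance $\varepsilon$ are within $\varepsilon$ in total variation. Hence the maximal risk of $\tau$ is at most $C^p+O(\varepsilon)$.

Now orthonormalize $1,u,\dots,u^k,\phi_1,\dots,\phi_d$ in $L^2(\pi_n)$. This gives the analogue $K_n$ of $K$, and functions $\phi_{n,i}$ orthogonal to $\mathcal P_k$. Outside a negligible event they are uniformly bounded. They converge uniformly, in probability, to $K$ and $\phi_i$. We estimate the rescaled $f(0)$ by
$$\langle K_n,y\rangle_n+\tau(S_n),\qquad S_n=(\langle\phi_{n,i},y\rangle_n)_{i\le d}.$$
The randomization can be generated from one discarded observation.

By Lemma 4, $f=P+g+\zeta$ with $P\in\mathcal P_k$, $g\in\mathcal G^0$ and $\|\zeta\|_\infty=o(1)$ uniformly in $f$. By (6.1), the two statistics are independent and Gaussian given the design, with covariances $\|K_n\|_n^2$ and $I_d$. By (6.2) and (A.2), their means are $P(0)+o_P(1)$ and $(\langle\phi_i,g\rangle)_i+o_P(1)$, uniformly in $f$. Since $\tau$ is bounded, the risk is
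$$\mathbb EL_\pi(\tau(S)-g(0))+o(1)\le C^p+O(\varepsilon)+o(1).$$

*Upper bound for $\beta=-1$.* We use the least squares estimator $\langle K_n,y\rangle_n$. Fix a small $\varepsilon>0$. By the Bernstein and Dvoretzky–Kiefer–Wolfowitz inequalities, outside a negligible event we have $|\pi_n(I)-\mu_n(I)|\le\varepsilon$ for all intervals $I$.

Let $P\in\mathcal P_k$ satisfy $P(0)=1$, and write $P(u)=\prod_j(1-u/z_j)$ with complex $z_j$. The $j$th factor has modulus at least $1-\varepsilon$, unless $\varepsilon|z_j|<|u|<2|z_j|$. By (A.3), for large $n$ every set of this form has $\pi_n$-mass at most $3\varepsilon$. Therefore
$$\|K_n\|_n^{-2}=\inf_{P(0)=1}\|P\|_n^2\ge(1-\varepsilon)^{2k}\big(1-(3k+1)\varepsilon\big).$$
So the conditional variance is at most $1+O(\varepsilon)$.

The estimator reproduces polynomials, so in bounding the bias we may assume $|f|\le1$. Lemma 4 gives $|f(u)-f(0)|\le c|u|^{s\wedge1}+o(1)$, and (A.3) gives $\pi_n\{|u|>\varepsilon\}\le3\varepsilon$ for large $n$. The conditional bias is thus at most
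$$\|K_n\|_n\|f-f(0)\|_n=O(\varepsilon^{s\wedge(1/2)})+o(1).$$
The error is conditionally Gaussian. Letting $\varepsilon\to0$ gives the bound $\mathbb E|Z|^p$. ∎

*Proof of Theorem 2.* By (A.1) and (A.4), $(a_n,v_n)\to(2,0)$. Since $L$ is convex, $\Phi_p(2,0)=L(2)$, and the lower bound follows as in Theorem 3. For $s\le2$, repeat the upper bound of Theorem 3 with the uncorrected mean in place of $\widehat f$. By (3.1), its conditional risk on $\mathcal F^0_{h_n}(\omega)$ is at most $(\sigma/\sqrt N)^pL(2)$.

For $s>2$ and any $M>0$, the functions $0$ and $Mr_n(1-x^2/h_n^2)\mathbf 1_{|x|\le h_n}$ belong to the class for large $n$. The Kullback–Leibler divergence between the corresponding laws is $\frac12M^2\int(1-u^2)^2d\mu_n$, which tends to $0$ by (A.4). Hence $\liminf(\mathcal R_n/r_n)^p\ge\frac12(M/2)^p$ for every $M$. ∎

**6.2. Proof of the upper bound for $\widehat f$.**

*Proof of Proposition 1, upper bound.* We have $0\le g_i\le2$, hence $v\le a(2-a)\le1$. Put $f_i=\sqrt N(f(X_i)-f(0))/\sigma$, so that $|f_i|\le g_i$.

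If $v=0$, then $\widehat f$ is the mean, and its normalized risk is at most $L(a)=\Phi_p(a,0)$. Otherwise put
$$A=\frac1{aN}\sum f_i,\qquad B=\frac1N\sum(g_i-a)f_i .$$
Since $g_i\mp f_i\ge0$ and $g_i-a\le2-a$, we have
$$|A|\le1,\qquad v-B\le a(2-a)(1-A),\qquad v+B\le a(2-a)(1+A). \tag{6.3}$$
The two linear statistics in Definition 2 are independent. Integrating out the first one gives
$$\mathbb E\big|\sqrt N(\widehat f-f(0))/\sigma\big|^p=\mathbb EL\big(a\{A-D(B+\sqrt vZ)\}\big).$$
By Lemma 3, this is largest at $(A,B)=(1,v)$. The density of $N(v,v)$ with respect to $N(0,v)$ is $e^{S-v/2}$. Symmetrizing in $S$ and using (3.2), we find that the value at $(1,v)$ is $\Phi_p(a,v)$. ∎

**6.3. Lemmas for the proof of the upper bounds.** For $p\ge2$ put $q=\min(p-2,2)$.

**Lemma 1.**

1. *If $p\ge2$, then $L'(t)/\{t(3+t^2)^{q/2}\}$ is nondecreasing on $(0,\infty)$.*
2. *If $2\le p\le4$, then $L''(t)\le(1+qt^2/2)L''(0)$.*
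3. *If $p<2$, then $tL''(t)<L'(t)$ for $t>0$.*

*Proof.* The function $L$ is smooth and even, and $L'>0$ on $(0,\infty)$. Put $\mathcal Ay=y''+ty'$. Homogeneity and the heat equation give $\mathcal AL=pL$. Hence $\mathcal AL'=(p-1)L'$ and $\mathcal AL''=(p-2)L''$.

The Wronskian $w=y'y_0-yy_0'$ satisfies $w'+tw=y_0\mathcal Ay-y\mathcal Ay_0$. If $w(0)=0$ and the right side has a constant sign on $(0,\infty)$, then $w$ has that sign.

For (1), take $y=L'$ and $y_0=t(3+t^2)^{q/2}$, for which
$$\mathcal Ay_0=\Big(1+q+\frac{q(q-2)t^2}{(3+t^2)^2}\Big)y_0\le(p-1)y_0.$$
For (2), take $y=L''$ and $y_0=1+qt^2/2$, for which $\mathcal Ay_0\ge qy_0$. For (3), take $y=L'$ and $y_0=t$. ∎

Write $\lambda=L''/L'$ and $T=\tanh$. Differentiating (3.2) gives
$$\frac2{aD'}=\lambda(a(1+D))+\lambda(a(1-D)).$$
Lemma 1 gives $\lambda(t)\ge1/t+qt/(3+t^2)$. Consequently
$$0<D'\le1-D^2,\qquad 0\le D\le T\ \text{ on }[0,\infty). \tag{6.4}$$

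If $p\ge4$, then $\lambda(t)\ge\frac43(2-t)$ for all $t>0$. Indeed, for $t\le1$ we have $\lambda(t)+\frac43t\ge\frac1t+\frac{11}6t>\frac83$. For $1\le t\le2$ we have $\lambda(t)+\frac43t\ge\frac73+\frac12$. Hence
$$a(2-a)D'\le3/4\qquad(p\ge4). \tag{6.5}$$

Below, $\mathbb E_B$ denotes the expectation of a function of $S\sim N(B,v)$.

**Lemma 2.** *Let $0<v\le1$, $0\le B\le v$, $\eta=v-B$ and $A=1-\eta$. If $D$ is odd and $0\le D\le T$ on $[0,\infty)$, then*
$$Q(D):=\mathbb E_v(1-D)^2-\mathbb E_B(A-D)^2\ \ge\ \eta\,\mathbb E_B(T^2-D^2).$$

*Proof.* Let $\varphi_B$ be the density of $N(B,v)$. Put $\rho_B(S)=\varphi_B(S)+\varphi_B(-S)$ and $\tau=B/v$. Then $\varphi_B(S)-\varphi_B(-S)=\rho_B(S)\tanh(\tau S)$, and expanding the squares gives
$$Q(D)-Q(T)=\int_0^\infty(T-D)\big\{\rho_v(T-D)+\rho_B\big(T+D-2A\tanh(\tau S)\big)\big\}\,dS.$$
We have $\rho_v/\rho_B\ge e^{-(v^2-B^2)/(2v)}\ge e^{-\eta}\ge A$ and $\tanh(\tau S)\le T$. So the braces are at least $\eta\rho_B(T+D)$. It remains to prove that $Q(T)\ge0$.

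We use the following fact: *if $F$ is odd and $F(S)/S$ is nondecreasing on $(0,\infty)$, then so is $B\mapsto\mathbb E_BF/B$.* Indeed, $\mathbb E_BF/B$ is the mean of $F(S)/S$ under the probability density on $(0,\infty)$ proportional to $Se^{-S^2/(2v)}\sinh(BS/v)$. These densities have a monotone likelihood ratio in $B$.

Put $c=1-v$ and $U(S)=S-T(S)$. Then
$$\phi(B):=\mathbb E_B(c+B-T)^2=c^2+2c\,\mathbb E_BU+\chi(B),\qquad\chi(B)=\mathbb E_B(B-T)^2 .$$
By Stein's identity, $\chi(B)=\mathbb E_B\Psi$ with $\Psi=U^2-2vT^2+v$. Both $U/S$ and
$$\Psi'/S=2T^2(1-T/S)-4v(1-T^2)T/S$$
are nondecreasing on $(0,\infty)$. By the fact above, $\chi$ is a convex function of $B^2$, and $2\mathbb E_BU\le2\tau\mathbb E_vU\le(1+\tau^2)\mathbb E_vU$. Therefore
$$\phi(B)\le\tau^2\phi(v)+(1-\tau^2)\big\{c\,(c+\mathbb E_vU)+\mathbb E_0T^2\big\}.$$
Since $\mathbb E_vT^2=\mathbb E_vT$, we have $\phi(v)=c+\mathbb E_vU=\mathbb E_v(1-T)=\psi(v)$. So $\phi(B)\le\phi(v)$ will follow from $\mathbb E_0T^2\le v\psi(v)$.

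The inequality $\cosh S\le e^{S^2/2}$ gives
$$\psi(v)\ge\frac{e^{-v/2}}{\sqrt{1+v}},\qquad\mathbb E_0T^2\le1-\frac1{\sqrt{1+2v}}=\frac{2v}{1+2v+\sqrt{1+2v}} .$$
It is thus enough to have $2e^{v/2}\sqrt{1+v}\le1+2v+\sqrt{1+2v}$ on $[0,1]$. The left side is convex and the right side is concave. They agree at $0$, and at $1$ we have $2\sqrt{2e}<4.7<3+\sqrt3$. ∎

**Lemma 3.** *Let $p\ge2$ and $0<v\le a(2-a)$, and assume (6.3). Put*
$$e(y)=A-D(B+y),\qquad e_*(y)=1-D(v+y).$$
*Then $\mathbb EL(a\,e(\sqrt vZ))\le\mathbb EL(a\,e_*(\sqrt vZ))$.*

*Proof.* Write
$$\frac{2(L(at)-L(0))}{a^2L''(0)}=t^2+R(t).$$
Since $L''(t)=p(p-1)\mathbb E|t+Z|^{p-2}\ge L''(0)$, the function $R$ is even and convex, with $R(0)=0$. For an even convex function $\phi$ and $y>0$, put
$$\Delta_\phi(y)=\phi(e_*(y))+\phi(e_*(-y))-\phi(e(y))-\phi(e(-y)).$$
Let $I(\phi)=\int_0^\infty\Delta_\phi(y)\varphi_0(y)\,dy$. We must show that $I(t^2+R)\ge0$.

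*Step 1: pairing $y$ with $-y$.* Let $\theta=a(2-a)\sup D'\le1$. By (6.3), for all real $y$,
$$e(y)+(1-\theta)(1-A)\le e_*(y),\qquad-e(y)+(1-\theta)(1+A)\le e_*(-y). \tag{6.6}$$
So $\Delta_\phi(y)\ge0$ whenever $e(y)e(-y)\ge0$. Call the other values $y>0$ *critical*. For critical $y$, put
$$b_1=e(-y),\qquad b_2=-e(y),\qquad M=e_*(-y)=1+D(y-v).$$
Then $0<b_1,b_2\le M$, and
$$\Delta_\phi(y)\ge\phi(M)+\phi(0)-\phi(b_1)-\phi(b_2). \tag{6.7}$$

*Step 2: reduction to a segment.* By symmetry we may assume $B\ge0$. If $B\ge v$, then $b_1+b_2=D(y+B)+D(y-B)\le M$, and (6.7) gives $I(\phi)\ge0$.

Let $0\le B\le v$. Since $a(2-a)\le1$, (6.3) implies $|A-B|\le1-v$. The difference $e(-y)-e(y)$ does not depend on $A$. The sum is
$$e(y)+e(-y)=2(A-B)+\{2B-D(y+B)+D(y-B)\},$$
and the braces are nonnegative because $D'\le 1$. With the difference fixed, $\phi(e(y))+\phi(e(-y))$ is an even convex function of the sum. It is therefore largest when $A-B=1-v$.

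So, for any even convex $\phi$, it suffices to prove $I(\phi)\ge0$ when
$$0\le B\le v,\qquad\eta=v-B,\qquad A=1-\eta. \tag{6.8}$$
Under (6.8), the inequalities (6.6) still hold with $\theta=1$, so Step 1 remains valid. Lemma 2 gives
$$I(t^2)\ge\eta\,\mathbb E_B(T^2-D^2)\ge0. \tag{6.9}$$
It follows that $I(t^2)\ge0$ whenever (6.3) holds. This settles $p=2$.

*Step 3: $p\ge4$.* We work under (6.3). For critical $y$ we have $b_2\le1-A$ and $b_1\le1+A$. By (6.5) and (6.6),
$$M\ge b_1+b_2/4,\qquad M\ge b_2+b_1/4.$$
Hence $M^4\ge b_1^4+b_2^4$. The derivative $L^{(4)}(t)$ is a positive multiple of $\mathbb E|t+Z|^{p-4}$, so it is nondecreasing on $[0,\infty)$. By Taylor's formula, so is $R(t)/t^4$. Thus $R(M)\ge R(b_1)+R(b_2)$, and $I(R)\ge0$.

*Step 4: $2<p<4$.* We work under (6.8). By (6.9), it suffices to show that for critical $y$
$$R(M)-R(b_1)-R(b_2)\ge-\eta\,(T^2-D^2)(B+y). \tag{6.10}$$
Put $S=B+y$ and $x=D(S)$. Then $b_2=x-1+\eta\le\eta x$, and Lemma 1(2) gives
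$$R(b_2)\le qa^2\eta^4x^4/12. \tag{6.11}$$
Note also that $\eta\le1$ and $\eta a^2\le a^3(2-a)\le27/16$.

*Case (a): $\eta^3x^2(3+4a^2)\le24(1-x^2)$.* By (3.2) and Lemma 1(1), $e^{2S}=\Lambda(1+x)/(1-x)$, where
$$\Lambda^{-1}\le(1-w)^{q/2}\le1-\frac{qw}2,\qquad w=\frac{4a^2x}{3+a^2(1+x)^2}.$$
Therefore
$$T(S)-x=\frac{(1-x^2)(1-\Lambda^{-1})}{1+x+(1-x)\Lambda^{-1}}\ge\frac{qa^2x(1-x^2)}{3+4a^2}.$$
With (6.11), this gives $R(b_2)\le2\eta x(T(S)-x)\le\eta(T(S)^2-x^2)$. Since $b_1\le M$, (6.10) follows.

*Case (b): $\eta^3x^2(3+4a^2)>24(1-x^2)$.* We first show that $M\ge6/5$. Let $G=(1+D)/(1-D)$. Since $\eta(3+4a^2)\le39/4$,
$$G(S)-2+\frac1{G(S)}=\frac{4x^2}{1-x^2}>\frac{9.8}{\eta^2}.$$
As $G(S)>1$, this gives $G(S)>10$, and then $G(S)>9.8\eta^{-2}+1.9$.

Put $z=1-\eta$. By (6.4), $\log G$ is $2$-Lipschitz, and $S-(y-v)=B+v\le1+z$. Using $\eta^{-2}e^{-2z}\ge1+z^2$ and $e^{-2z}\ge1-2z$, we obtain
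$$G(y-v)\ge e^{-2}\{9.8(1+z^2)+1.9(1-2z)\}\ge11.3\,e^{-2}>3/2.$$
So $D(y-v)\ge1/5$, that is, $M\ge6/5$.

Next we bound $M-b_1$. Let $\tanh u_*=1/5$. The function $\operatorname{artanh}D$ is $1$-Lipschitz, and $\tanh(u_*+\eta t)\ge\eta\tanh(u_*+t)$ for $t\ge0$. Hence
$$M-b_1=\eta-D(y-v+\eta)+D(y-v)\ge\int_0^\eta\tanh^2(u_*+t)\,dt\ge\eta^3\int_0^1\tanh^2(u_*+t)\,dt.$$
The last integral equals $\frac65-\frac{3e^2-2}{3e^2+2}>\frac13$.

Finally, Lemma 1(1) gives, for $t\ge0$,
$$R'(t)\ge2t\big\{(1+a^2t^2/3)^{q/2}-1\big\}\ge qt\log(1+a^2t^2/3)\ge\frac{qa^2t^3}{3(1+a^2t^2/6)}.$$
By convexity of $R$,
$$R(M)-R(b_1)\ge\eta^3\big\{R(\tfrac65)-R(\tfrac{13}{15})\big\}\ge\frac{qa^2\eta^3}{12}\cdot\frac{(6/5)^4-(13/15)^4}{1+0.24a^2}.$$
The last numerator exceeds $1.5$, while $\eta(1+0.24a^2)\le1.405$. By (6.11), $R(M)-R(b_1)\ge R(b_2)$, and (6.10) holds. ∎

The last two lemmas are used only for (2.7).

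**Lemma 4.** *Let $\omega\in\mathrm{RV}(s)$ and assume (2.2).*

1. *The Hausdorff distance between $\mathcal G_n$ and $\mathcal G$, in the sup norm on $[-1,1]$, tends to $0$.*
2. *If $g\in\mathcal G$ and $|g|\le2$, then $|g(u)-g(0)|\le c|u|^{s\wedge1}$, where $c$ depends only on $s$.*

*Proof.* (1) Fix an integer $J\ge1$. By (A.1), for large $n$ the two moduli are within a factor $1+1/J$ of each other on $[2^{-2J},1]$. Let $f$ belong to either class. Subtracting a polynomial, we may assume $|f|\le1$.

For $J<j\le2J$, let $f_j$ be the function obtained by replacing $f$ on $[-2^{-j},2^{-j}]$ by a best polynomial approximation on that interval. Then $\|f_j-f\|_\infty\le2\cdot2^{-js}$, and
$$E_k(f_j,h)\le\big\{(1+1/J)h^s+2\cdot2^{-js}\big\}\mathbf 1_{h>2^{-j}} .$$
Let $\tilde f$ be the average of these $J$ functions. Since $E_k(\cdot,h)$ is a seminorm, summing the geometric series gives $E_k(\tilde f,h)\le(1+c/J)h^s\mathbf 1_{h>2^{-2J}}$. So $\tilde f/(1+c'/J)$ belongs to both classes, for some $c'$ depending only on $s$. Its distance to $f$ is $O(1/J)$.

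(2) Let $P_j$ be a best approximation of $g$ on $[-2^{-j},2^{-j}]$. We have $|P_{j+1}-P_j|\le2\cdot2^{-js}$ on the smaller interval, so the coefficients of $P_{j+1}-P_j$ are $O(2^{-j(s-k)})$. Since $s>k$, the coefficients of the $P_j$ are uniformly bounded. For $2^{-j-1}<|u|\le2^{-j}$, use $|g(u)-g(0)|\le|P_j(u)-P_j(0)|+2\cdot2^{-js}$. ∎

**Lemma 5.** *Let $\beta>-1$ and $\varepsilon>0$. There is a finite-dimensional space $H\subset L^2(\pi_\beta)$ of step functions, orthogonal to $\mathcal P_k$, with the following property. For each $g\in\mathcal G^0$ there is $g'\in\mathcal G^0$ such that*
$$|g'(0)-g(0)|+\|g'-g_H\|\le\varepsilon,$$
*where $g_H$ is the projection of $g$ on $H$.*

*Proof.* Partition $[-1,1]$ into intervals of length $\Delta$. A bar denotes the conditional expectation under $\pi_\beta$ given this partition. Let $H$ be the space of step functions on the partition that are orthogonal to $\mathcal P_k$.

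For $P\in\mathcal P_k$, uniformly in $g\in\mathcal G^0$,
$$\langle\bar g,\bar P\rangle=\langle\bar g,P\rangle=\langle g,\bar P-P\rangle=O(\Delta)\|P\|.$$
So the projections of $\bar g$ on $\mathcal P_k$ and on $\{\bar P:P\in\mathcal P_k\}$ are $O(\Delta)$. In particular, $\|g_H-\bar g\|=O(\Delta)$.

Fix $\eta>0$. Let $\tilde g=g$ on $[-\eta,\eta]$ and $\tilde g=\bar g$ elsewhere. For $h>\eta$, put $h'=\min(h+\Delta,1)$. A best approximation of $g$ on $[-h',h']$ is $c_\eta$-Lipschitz, with $c_\eta$ independent of $g$ and $h$. Hence $E_k(\tilde g,h)\le h'^s+c_\eta\Delta$. So $\tilde g/(1+\eta)\in\mathcal G$ when $\Delta$ is small.

Let $g'$ be $\tilde g/(1+\eta)$ minus its projection on $\mathcal P_k$. We have $\tilde g(0)=g(0)$ and $\|\tilde g-\bar g\|^2=O(\pi_\beta[-\eta,\eta])$. The claim follows by taking $\eta$, and then $\Delta$, small enough. ∎

**6.4. Proof of the lower bounds.**

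**Proposition 3.** *Let $p>0$ and $l\le k$. Let $\pi$ and $\Pi=\sum w_j\delta_{g_j}$ be as in (2.5), with degree $l$. Suppose that there are uniformly bounded deterministic functions $g_{n,j}\in\mathcal G_n$ with $g_{n,j}(0)=g_j(0)$. Suppose also that the Gram matrix of $(1,\dots,u^l,(g_{n,j})_j)$ in $L^2(\pi_n)$ tends in probability to that of $(1,\dots,u^l,(g_j)_j)$ in $L^2(\pi)$. Then, under (2.3),*
$$\liminf_n(\mathcal R_n/r_n)^p\ge\mathcal B_{\pi,l}(\Pi).$$

*Proof.* Fix $M>0$ and use the loss $\ell_M(t)=|t|^p\wedge M$. Let $P\in\mathcal P_l$ have independent $N(0,M)$ coordinates in an $L^2(\pi)$-orthonormal basis. Let $J$ be independent of $P$, with law $(w_j)$. Take the prior $f=P+g_{n,J}$ on $[-1,1]$, and $f=0$ elsewhere. The bound $\|f\|_\infty\le\alpha_n/r_n$ fails with prior probability $o(1)$. Since the loss is bounded, $(\mathcal R_n/r_n)^p$ is at least the Bayes risk minus $o(1)$.

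Given the design, the Bayes risk is
$$\mathbb E\inf_t\int\ell_M(t-f(0))\exp\big(\vartheta^{\top}\Gamma_n^{1/2}\mathbf Z-\tfrac12\vartheta^{\top}\Gamma_n\vartheta\big)\,d\Lambda(\vartheta).$$
Here $\Gamma_n$ is the Gram matrix, $\vartheta$ is the coefficient vector of $f$, $\Lambda$ is its law, and $\mathbf Z$ is a standard Gaussian vector. By Scheffé's lemma, this is a bounded continuous function of $\Gamma_n$. So we may replace $\Gamma_n$ by its limit.

In the limit, $P$ and $J$ are independent given the data, and $P(0)$ is Gaussian with variance $\|K\|^2M/(M+1)$. The Bayes risk is then (2.5), with $L_\pi(t)$ replaced by
$$\mathbb E\,\ell_M\big(t+\sqrt{M/(M+1)}\,\|K\|Z\big).$$
This function is nondecreasing in $|t|$, so the minimum in (2.5) may be restricted to a fixed compact interval. It converges to $L_\pi$ locally uniformly as $M\to\infty$, which gives the result. ∎

*Proof of Proposition 1, lower bound.* Measure the responses in units of $\sigma/\sqrt N$, and let $g=2\sqrt N\omega_\delta/\sigma$. Apply the last paragraph of the preceding proof with $l=0$, with $\pi$ the empirical law of $X_1,\dots,X_N$, and with $\Pi$ uniform on $\{\pm(g-a)\}$. No limit in $n$ is needed, and the bound obtained is $\Phi_p(a,v)$. ∎

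This argument holds for every $p>0$ and every $\delta$. It also holds with $g$ replaced by $\min(g,c)$ for $c\ge0$, since truncation does not increase oscillations.

*Proof of Proposition 2.* We first check that $t=0$ is the unique minimizer of $L(b-t)+L(b+t)$, and that $L''(b)>0$. This is clear for $p=2$. For $b=1$, the function equals $2\mathbb E|t+V|^p$, where $V$ has a density $\rho$ proportional to $e^{-x^2/2}\cosh x$. This density is even, with $\rho'<0$ on $(0,\infty)$, which gives uniqueness. Also $L''(1)=-2p\int_0^\infty x^{p-1}\rho'(x)\,dx>0$.

By the implicit function theorem, the minimum in (2.4) is a smooth function of $(a,S)$ near $(b,0)$, where $S=\sqrt vZ$. It is even in $S$ and equals
$$L(a)+\tfrac12S^2\{L(a)-L'(a)^2/L''(a)\}+O(S^4).$$
It is always between $0$ and $L(a)\cosh S$. Hence, uniformly for $a$ near $b$,
$$\Phi_p(a,v)=L(a)-\frac{vL'(a)^2}{2L''(a)}+O(v^2).$$

Choose $\delta$ with $N\omega(\delta)^2=b^2\sigma^2$. Place one design point at $\delta$, where $g=2b$, and $N-1$ points where $g=b$. For $0\le z\le b$, the function $\min(g,b+z)$ gives the normalized lower bound
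$$\Phi_p\Big(b+\frac zN,\frac{(N-1)z^2}{N^2}\Big)=L(b)+\frac1N\Big\{zL'(b)-\frac{z^2L'(b)^2}{2L''(b)}\Big\}+O(N^{-2}).$$
The right side of (4.1) corresponds to $z=b$. The braces have their unique maximum at $z=L''(b)/L'(b)$. This value lies in $(0,b)$: it equals $1/b$ when $p=2$, and Lemma 1(3) applies when $p<2$ and $b=1$. ∎

## Appendix A. Some Facts on Regular and $\Gamma$-Variation

We use the following standard results from Bingham *et al.* (1989). Let $F(h)=\int_0^h\nu(t)\,dt$, let $h_n\to0$, and let $\mu_n$ be as in Section 6.1.

**(A.1)** If $\omega\in\mathrm{RV}(s)$ with $s>0$, then $\omega(h_nu)/\omega(h_n)\to u^s$ uniformly on $(0,1]$.

**(A.2)** If $\nu\in\mathrm{RV}(\beta)$ with $\beta>-1$, then $h\nu(h)/F(h)\to1+\beta$ (Karamata's theorem). By Scheffé's lemma, $\mu_n\to\pi_\beta$ in total variation.

**(A.3)** If $\nu\in\mathrm{RV}(-1)$ is integrable at $0$, then $F\in\mathrm{RV}(0)$. Hence $\mu_n\to\delta_0$ weakly, and for each $c>1$,
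$$\sup_{t>0}\mu_n\{t\le|u|\le ct\}\le\sup_{h\le h_n}\big(1-F(h/c)/F(h)\big)\to0 .$$

**(A.4)** If $\nu$ is $\Gamma$-varying, then $F(yh)/F(h)\to0$ for $0<y<1$. Hence $\mu_n\to\frac12(\delta_{-1}+\delta_1)$ weakly.
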